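\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ux}{\underline{\xi}}
\newcommand{\ub}{\underline{b}}
\newcommand{\ur}{\underline{\rho}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Dirichlet spectrum for generic weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For fixed weights, the Dirichlet spectrum of $m$ linear forms in $n$ variables is known to be $[0,1]$ when $d=m+n\ge3$. We fix the forms instead and let the weights vary. For every system of forms and almost every weight, the Dirichlet constant is either $0$ or the Mordell constant of a lattice, so it avoids the interval $(0,d^{-d/2})$. For a Baire generic weight, moreover, a singular system is very singular. It follows that every totally irrational algebraic vector is non-singular for a residual set of weights. In the other direction, the Dirichlet constants of one linear form can be prescribed freely at countably many weights. For a form in two variables, every measurable function with values in the classical one-dimensional Dirichlet spectrum occurs, up to a null set of weights.
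\end{abstract}

\maketitle

{\footnotesize
{\em Keywords}: Dirichlet spectrum, weights, singular vectors, Mordell--Gruber spectrum\\
Math Subject Classification 2020: 11J06, 11J13, 11H46, 37A17}

\section{For almost every weight the Dirichlet constant is $0$ or a Mordell constant}

Let $m,n\ge1$ and $d=m+n\ge 3$. A \emph{weight} is a vector $w=(r_1,\ldots,r_m,s_1,\ldots,s_n)$ with positive entries and $\sum r_i=\sum s_j=1$. The weights form an open subset $\W$ of an affine space of dimension $d-2$. For a real $m\times n$ matrix $\Xi$ and $Q\geq 1$ put
\[
\psi_{\Xi,w}(Q)=\min\ \max_{1\le i\le m}\|(\Xi\ub)_i\|^{1/r_i},
\]
where $\|\cdot\|$ is the distance to the nearest integer and $\ub$ runs through the non-zero integer vectors with $|b_j|\le Q^{s_j}$ for all $j$. The Dirichlet constant
\[
\Theta_w(\Xi)=\limsup_{Q\to\infty}\;Q\,\psi_{\Xi,w}(Q)
\]
lies in $[0,1]$ by Minkowski's theorem. One calls $\Xi$ \emph{singular} for $w$ if $\Theta_w(\Xi)=0$, and \emph{very singular} if $\psi_{\Xi,w}(Q)\le Q^{-1-\delta}$ for some $\delta>0$ and all large $Q$. It is \emph{badly approximable} if $\liminf Q\psi_{\Xi,w}(Q)>0$.

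A box $\{x\in\R^d: |x_i|<a_i \text{ for all } i\}$ is \emph{admissible} for a lattice $\Lambda$ if it contains no non-zero point of $\Lambda$. The \emph{Mordell constant} $\kappa(\Lambda)$ is the supremum of $a_1\cdots a_d/\det\Lambda$ over the admissible boxes. Its values form the Mordell--Gruber spectrum $\mathbb{M}_d$, see~\cite{sw1}. The number $\kappa_d=\inf\mathbb{M}_d$ is positive by a result of Siegel. Shapira and Weiss~\cite{sw2} proved $\kappa_d\ge d^{-d/2}$, and Szekeres~\cite{sz} found $\kappa_2=(5+\sqrt5)/10$.

A set $E\subseteq\W$ is \emph{porous} if for each $w\in E$ there are $\gamma>0$ and arbitrarily small $R$ such that the ball of radius $R$ around $w$ contains an open ball of radius $\gamma R$ disjoint from $E$. A countable union of porous sets is called \emph{$\sigma$-porous}. Such a set is meagre, and it is null by Lebesgue's density theorem. We can now state the central theorem.

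\begin{theorem}\label{gap}
Let $\Xi$ be any real $m\times n$ matrix. For all weights $w$ outside a $\sigma$-porous set, we have
\[
\Theta_w(\Xi)\in\{0\}\cup\mathbb{M}_d\subseteq\{0\}\cup[d^{-d/2},1].
\]
If $d=3$, then for these $w$ the matrix is singular, or badly approximable, or satisfies $\Theta_w(\Xi)\ge(5+\sqrt5)/10$.
\end{theorem}

This should be compared with what is known for a fixed weight. Schleischitz showed that, for equal weights, the Dirichlet constant takes every value in $[0,1]$ if $n=1$~\cite{s2} or $m=1$~\cite{s1}. After further cases were treated in~\cite{hsw}, Agin and Weiss~\cite{aw} settled all dimensions $d\ge3$, with arbitrary weights and norms. So no single weight has a gap in its spectrum. By contrast, the classical spectrum $\mathbb{D}_1$ of the case $m=n=1$ contains no point strictly between $0$ and $(5+\sqrt5)/10$. Theorem~\ref{gap} says that a gap reappears in every dimension: each matrix can take small positive values only on a negligible set of weights.

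The papers~\cite{s1,s2,aw} also construct singular systems for which $Q\psi_{\Xi,w}(Q)$ has a prescribed, possibly very slow, rate of decay. This too is exceptional among the weights.

\begin{theorem}\label{very}
Let $\Xi$ be any real $m\times n$ matrix. For all weights $w$ outside a meagre set, either $\Theta_w(\Xi)\ge\kappa_d$ or $\Xi$ is very singular for $w$.
\end{theorem}

Call $\ux=(\xi_1,\ldots,\xi_k)$ \emph{totally irrational} if $1,\xi_1,\ldots,\xi_k$ are linearly independent over $\Q$. For such a vector with algebraic entries, Schmidt's theorem~\cite{schmidt} excludes that it is very singular, but not that it is singular. Theorem~\ref{very} removes the difference for a generic weight.

\begin{corollary}\label{alg}
Let $k\ge2$ and let $\ux\in\R^k$ be totally irrational with algebraic entries, regarded either as a row or as a column. Then $\Theta_w(\ux)\ge\kappa_{k+1}$ for a residual set of weights $w$. In particular, $\ux$ is not singular for these weights.
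\end{corollary}

Some hypothesis beyond total irrationality is needed here. Datta and Tamam~\cite{dt}, and Kleinbock, Moshchevitin, Warren and Weiss~\cite{kmww}, constructed totally irrational vectors that are singular for every weight.

The remaining two theorems concern one linear form. They show that the exceptional weights in Theorem~\ref{gap} cannot be dispensed with. The first one reduces to the main result of~\cite{s1} when $\mathcal C$ consists of the equal weight alone. We call $\ux$ a \emph{Liouville vector} if $\liminf Q^N\psi_{\ux,w}(Q)=0$ for all $N$ and $w$.

\begin{theorem}\label{free}
Let $m=1$ and $n\ge2$. Let $\mathcal C\subseteq\W$ be finite or countable, and let $c:\mathcal C\to[0,1]$ be any function. Then every ball in $\R^n$ contains uncountably many totally irrational Liouville vectors $\ux$ with
\[
\Theta_w(\ux)=c(w)\qquad\text{for all } w\in\mathcal C .
\]
\end{theorem}

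For $m=1$ and $n=2$ we write $\Theta_\theta$ for the constant with $(s_1,s_2)=(\theta,1-\theta)$.

\begin{theorem}\label{plane}
Let $m=1$ and $n=2$.
\begin{enumerate}
\item[(i)] For every Lebesgue measurable $F:(0,1)\to\mathbb{D}_1$ there is a Liouville vector $\ux\in\R^2$ with $\Theta_\theta(\ux)=F(\theta)$ for almost all $\theta$.
\item[(ii)] There is $\ux\in\R^2$ such that $\{\theta:\Theta_\theta(\ux)=c\}$ has Hausdorff dimension $1$ for every $c\in[0,1]$.
\end{enumerate}
\end{theorem}

Here $0\in\mathbb{D}_1$, being the constant of a rational number, and the golden ratio has constant $(5+\sqrt5)/10$. So (i) shows that the bound for $d=3$ in Theorem~\ref{gap} is best possible. By (ii), the exceptional set can have full Hausdorff dimension.

\section{Proof of Theorem~\ref{gap}}

\subsection{Outline}
Each weight determines a ray in the diagonal group, and $\Theta_w(\Xi)$ depends only on the limit set of the corresponding trajectory of lattices. We show that for most weights this limit set is invariant under the whole diagonal group. Boxes of all shapes then compete for the Dirichlet constant, which makes it a Mordell constant. The porosity argument is modelled on Dolzhenko's treatment of cluster sets of arbitrary functions~\cite{dol}. We use the standard theorems of Minkowski and Mahler freely, see~\cite{cas}.

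\subsection{Passing to lattices}
We write $|\cdot|$ for the maximum norm and $\lambda_1\le\cdots\le\lambda_d$ for the successive minima in this norm. Let $X_d$ be the space of lattices of determinant one in $\R^d$, and let $\A$ be the group of positive diagonal matrices of determinant one. Its elements are the matrices
\[
g(\tau)=\diag(e^{\tau_1},\ldots,e^{\tau_m},e^{-\tau_{m+1}},\ldots,e^{-\tau_d}),\qquad \tau_1+\cdots+\tau_m=\tau_{m+1}+\cdots+\tau_d .
\]
Let $H$ be the space of those $\tau$ for which both sums vanish. It is parallel to $\W$. Given a weight $w$, every $\tau$ as above is uniquely of the form $Tw+h$ with $T\in\R$ and $h\in H$.

For $w=(w_1,\ldots,w_d)\in\W$ and $\Lambda\in X_d$ put
\[
\varphi_w(\Lambda)=\min_{x\in\Lambda\setminus\{0\}}\ \max_{1\le i\le d}|x_i|^{2/w_i}.
\]
This is a positive continuous function of $(w,\Lambda)$. It is the largest $c$ for which the box with $a_i=c^{w_i/2}$ is admissible. That box has $a_1\cdots a_d=c$, and $\A$ acts transitively on the boxes of a given volume. Using also $\lambda_1\le1$ and $w_i\le1$, we get
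\begin{equation}\label{eq:phi}
\sup_{a\in\A}\varphi_w(a\Lambda)=\kappa(\Lambda),\qquad \varphi_w(\Lambda)\le\lambda_1(\Lambda)^2 .
\end{equation}
Let
\[
\Lambda_\Xi=\{(\Xi\ub+\underline p,\ub):\ \underline p\in\Z^m,\ \ub\in\Z^n\},\qquad f_w(\Xi,T)=\varphi_w(g(Tw)\Lambda_\Xi).
\]
Fix $c>0$ and put $Q=\sqrt c\,e^T$. For large $T$, the inequality $f_w(\Xi,T)\ge c$ says that no $\ub\ne\underline 0$ satisfies both $\max|b_j|^{1/s_j}<Q$ and $\max\|(\Xi\ub)_i\|^{1/r_i}<c/Q$. This follows from $\psi_{\Xi,w}(Q)\ge c/Q$, and it implies $\psi_{\Xi,w}(Q')\ge c/Q$ for all $Q'<Q$. Hence
\begin{equation}\label{eq:dani}
\Theta_w(\Xi)=\limsup_{T\to\infty}f_w(\Xi,T).
\end{equation}
Let $\Omega_w\subseteq X_d$ be the set of limit points of $g(Tw)\Lambda_\Xi$ as $T\to\infty$. It is closed and invariant under all $g(Tw)$, $T\in\R$. By \eqref{eq:phi}, \eqref{eq:dani} and Mahler's compactness criterion, $\Xi$ is singular for $w$ exactly when $\Omega_w$ is empty. Otherwise
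\begin{equation}\label{eq:max}
\Theta_w(\Xi)=\max_{\Lambda\in\Omega_w}\varphi_w(\Lambda).
\end{equation}

\subsection{Proof of $\Theta_w(\Xi)\in\{0\}\cup\mathbb{M}_d$}

\begin{lemma}\label{inv}
The set of weights $w$ for which $\Omega_w$ is not $\A$-invariant is $\sigma$-porous.
\end{lemma}

\begin{proof}
Fix a countable base of open sets in $X_d$ and a countable base of open balls in $H$. Let $U,V\subseteq X_d$ and $C\subseteq H$ be members of these bases such that
\begin{equation}\label{eq:CUV}
g(h)U\subseteq V\qquad\text{for all } h\in C,
\end{equation}
and let $N$ be a positive integer. Define $E(U,V,C,N)$ as the set of weights $w$ with
\[
g(Tw)\Lambda_\Xi\in U\ \text{ for arbitrarily large } T,\qquad g(Tw)\Lambda_\Xi\notin V\ \text{ for all } T\ge N .
\]

These countably many sets cover the weights in question. Indeed, if $\Omega_w$ is not $\A$-invariant, there are $\Lambda\in\Omega_w$ and $h\in H$ with $g(h)\Lambda\notin\Omega_w$. The trajectory then avoids some basic neighbourhood $V$ of $g(h)\Lambda$ from some time $N$ on. By continuity, \eqref{eq:CUV} holds for suitable $U\ni\Lambda$ and $C\ni h$. Thus $w\in E(U,V,C,N)$.

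It remains to see that $E=E(U,V,C,N)$ is porous. Let $w\in E$ and take a large $T\ge N$ with $g(Tw)\Lambda_\Xi\in U$. For each $h\in C$, the weight $w'=w+h/T$ satisfies
\[
g(Tw')\Lambda_\Xi=g(h)g(Tw)\Lambda_\Xi\in V ,
\]
so $w'\notin E$. Hence the ball $w+T^{-1}C$ misses $E$. Its radius and the distance from its centre to $w$ are fixed multiples of $1/T$, and $T$ can be taken arbitrarily large.
\end{proof}

Let $w$ lie outside the set of Lemma~\ref{inv}, and suppose $\Theta_w(\Xi)\ne0$. By invariance, \eqref{eq:phi} and \eqref{eq:max}, every $\Lambda\in\Omega_w$ satisfies
\begin{equation}\label{eq:sand}
\varphi_w(\Lambda)\le\kappa(\Lambda)\le\Theta_w(\Xi).
\end{equation}
For a lattice attaining the maximum in \eqref{eq:max}, the outer terms agree. Therefore $\Theta_w(\Xi)\in\mathbb{M}_d$.

\subsection{Proof of the sharp bound for $d=3$}
Keep $w$ as above, and suppose that $\Xi$ is neither singular nor badly approximable for $w$. If $Q\psi_{\Xi,w}(Q)\le\varepsilon^2$, then $f_w(\Xi,T)\le\varepsilon^2$ for $e^T=Q/\varepsilon$. So the continuous function $\lambda_1(g(Tw)\Lambda_\Xi)$ has lower limit $0$ and positive upper limit. It takes each small positive value at arbitrarily large times, and hence $\Omega_w$ is not compact. In view of \eqref{eq:sand}, the next lemma finishes the proof. Reductions of this kind go back to Birch and Swinnerton-Dyer~\cite{bsd}.

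\begin{lemma}
A closed, $\A$-invariant, non-compact set $\Omega\subseteq X_3$ contains a lattice with $\kappa(\Lambda)\ge\kappa_2$.
\end{lemma}

\begin{proof}
It is enough to find $\Lambda\in\Omega$ such that $\Lambda$ or its dual has a non-zero point on a coordinate axis, say the first. In the former case let $(a,0,0)$ with $a>0$ be primitive in $\Lambda$, and let $\Gamma$ be the projection of $\Lambda$ to the last two coordinates. In the latter case the first coordinates of $\Lambda$ form a group $a\Z$ with $a>0$, and we let $\Gamma=\Lambda\cap\{x_1=0\}$. Either way $\Gamma$ is a plane lattice of determinant $1/a$, and $(-a,a)\times B$ is admissible for $\Lambda$ whenever $B$ is admissible for $\Gamma$. So $\kappa(\Lambda)\ge\kappa(\Gamma)\ge\kappa_2$.

Let $\Lambda$ run through a sequence in $\Omega$ along which $\varepsilon=\lambda_1(\Lambda)\to0$, and put $\mu=\lambda_2(\Lambda)$. Let $x$ be a shortest vector. After passing to a subsequence and renumbering the coordinates, $|x_1|=\varepsilon$. Let $\Delta$ be the projection of $\Lambda$ along $x$ to the plane spanned by the last two axes. This projection at most doubles norms, and each point of $\Delta$ has a preimage in $\Lambda$ within distance $\varepsilon/2$. Thus $\mu/2\le\lambda_1(\Delta)\le2\mu$.

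For $u\ge1$ put $a_u=\diag(u^2,u^{-1},u^{-1})$. The vector $a_ux$ has norm $u^2\varepsilon$, again attained in the first coordinate, and projecting $a_u\Lambda$ along it gives $u^{-1}\Delta$. Consequently
\begin{equation}\label{eq:minima}
\lambda_1(a_u\Lambda)\ge\min\{u^2\varepsilon,\ \mu/(4u)\},\qquad \lambda_2(a_u\Lambda)\le u^2\varepsilon+2\mu/u .
\end{equation}

Case 1: We have $\mu^2\varepsilon\gg1$ along a subsequence. Take $u=\varepsilon^{-1/2}$. By \eqref{eq:minima} the lattices $a_u\Lambda$ stay in a compact set, and $a_ux=(\pm1,o(1),o(1))$. Any limit point lies in $\Omega$ and contains $(1,0,0)$.

Case 2: We have $\delta=(\mu^2\varepsilon)^{1/3}\to0$. Take $u=(\mu/\varepsilon)^{1/3}$, so that $u^2\varepsilon=\mu/u=\delta$. By \eqref{eq:minima} and Minkowski's second theorem, the minima of $a_u\Lambda$ have orders $\delta,\delta,\delta^{-2}$. Those of the dual lattice then have orders $\delta^2,\delta^{-1},\delta^{-1}$. So Case 1 applies to the set of duals of the lattices in $\Omega$, which is also closed and $\A$-invariant.
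\end{proof}

\section{Proof of Theorem~\ref{very} and Corollary~\ref{alg}}

We use the following theorem of Davenport~\cite{dav}, see also~\cite[Theorem~42]{ger}. There is $c_0=c_0(d)>0$ such that for every $\Lambda\in X_d$ the box with $a_i=c_0\lambda_{\pi(i)}(\Lambda)$ is admissible for some permutation $\pi$.

By Minkowski's second theorem $1/d!\le\lambda_1\cdots\lambda_d\le1$, so all minima lie between $\lambda_1$ and $\lambda_1^{1-d}$. Mapping Davenport's box to a cube, we obtain $c_1=c_1(d)>0$ and, for every $\Lambda\in X_d$, an element $g(\tau)\in\A$ with
\begin{equation}\label{eq:dav}
\lambda_1(g(\tau)\Lambda)>c_1,\qquad |\tau|\ll_d 1+|\log\lambda_1(\Lambda)| .
\end{equation}
Consider the closed sets
\[
Z_N=\{w\in\W:\ \lambda_1(g(Tw)\Lambda_\Xi)\le c_1\ \text{ for all } T\ge N\},\qquad N\ge1 .
\]
Their union contains every weight for which $\Xi$ is singular. Their boundaries are nowhere dense, and together with the exceptional set of Theorem~\ref{gap} they form a meagre set.

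Let $w$ lie outside this set and suppose $\Theta_w(\Xi)<\kappa_d$. Then $\Xi$ is singular for $w$, so $w$ is an interior point of some $Z_N$. We claim that for a small $\delta>0$ and all large $T$,
\begin{equation}\label{eq:deep}
\lambda_1(g(Tw)\Lambda_\Xi)\le e^{-\delta T}.
\end{equation}
If this fails at $T$, then \eqref{eq:dav} gives $\tau$ with $|\tau|\ll_d1+\delta T$ and $\lambda_1(g(Tw+\tau)\Lambda_\Xi)>c_1$. For small $\delta$ and large $T$ we can write $Tw+\tau=T'w'$ with $T'\ge T/2\ge N$ and $|w'-w|\ll_d\delta+1/T$. Then $w'\in Z_N$, a contradiction. This proves \eqref{eq:deep}. With $Q=e^T$, a shortest vector yields $\ub\ne\underline0$ with $|b_j|\le Q^{s_j}$ and $\|(\Xi\ub)_i\|\le Q^{-r_i-\delta}$. Hence $\psi_{\Xi,w}(Q)\le Q^{-1-\delta}$ for all large $Q$, and Theorem~\ref{very} follows.

Now let $\ux$ be as in Corollary~\ref{alg}, and let $\varepsilon>0$. Schmidt~\cite{schmidt} proved that each of the inequalities
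\[
|b|^{1+\varepsilon}\,\|b\xi_1\|\cdots\|b\xi_k\|<1,\qquad |b_1\cdots b_k|^{1+\varepsilon}\,\|b_1\xi_1+\cdots+b_k\xi_k\|<1
\]
has only finitely many solutions in non-zero integers. Suppose that $\psi_{\ux,w}(Q)\le Q^{-1-2\varepsilon}$ for all large $Q$. Since $\psi_{\ux,w}$ never vanishes, infinitely many different integer vectors attain these minima. For a column they solve the first inequality. For a row they solve the second one for the subtuple of $\ux$ indexed by their non-zero coordinates. Both are impossible. So $\ux$ is very singular for no weight, and Theorem~\ref{very} gives the corollary.

\section{Proof of Theorem~\ref{free}}

\subsection{Outline}
From now on $m=1$. We drop the entry $r_1=1$ and regard weights as vectors in $\R^n$. Accordingly, for $\tau\in\R^n$ we write $g(\tau)=\diag(e^{\tau_1+\cdots+\tau_n},e^{-\tau_1},\ldots,e^{-\tau_n})$. Put
\[
M_w(\ur,T)=\sup_{T'\ge T}f_w(\ur,T').
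\]
As in Khintchine's construction of singular vectors, $\ux$ will be a limit of rational points. The step from one rational point to the next is a weighted form of the step in~\cite{s1,s2}. The additional observation is that the new lattice returns to a fixed compact set only near one new point of the diagonal group. We place that point close to the ray of one weight and far from the rays of the others. As in~\cite{aw}, the value of the constant is adjusted by continuity.

\subsection{Construction of $\ux$}

\begin{lemma}\label{glue}
Let $\ur_0\in\Q^n$. Choose $T_1,\ur_1,T_2,\ur_2,\ldots$ in this order, with $T_k$ sufficiently large and $\ur_k\in\Q^n$ sufficiently close to $\ur_{k-1}$, both in terms of the earlier choices. Then the $\ur_k$ converge to a Liouville vector $\ux$, and
\[
\Theta_w(\ux)=\limsup_{k\to\infty}M_w(\ur_k,T_k)\qquad\text{for all } w\in\W .
\]
\end{lemma}

\begin{proof}
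Let $\W_k$ be the compact set of weights with all entries at least $1/k$, and let $D$ be a common denominator of $\ur_{k-1}$. The lattice of $\ur_{k-1}$ contains $(0,D,0,\ldots,0)$. So we can take $T_k>T_{k-1}+1$, where $T_0=0$, with $M_w(\ur_{k-1},T_k)\le1/k$ on $\W_k$. Next take a closed ball $U_k$ centred at $\ur_{k-1}$, of radius at most $(2D)^{-k^2}$ and contained in $U_{k-1}$ if $k\ge2$, such that
\[
|f_w(\underline\eta,T)-f_w(\ur_{k-1},T)|\le1/k\qquad\text{for } \underline\eta\in U_k,\ w\in\W_k,\ 0\le T\le T_k .
\]
We require $\ur_k$ to lie in the interior of $U_k$. The balls shrink to a point $\ux$. For $k\ge 2$ and $w\in\W_k$, the maximum of $f_w(\ux,\cdot)$ on $[T_{k-1},T_k]$ differs from $M_w(\ur_{k-1},T_{k-1})$ by at most $2/k$. The formula now follows from \eqref{eq:dani}. Finally, for $w\in\W_k$ and $Q=(2D)^k$ we have $\psi_{\ux,w}(Q)\le\|D\xi_1\|\le Q^{1-k}$.
\end{proof}

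\begin{lemma}\label{step}
Let $\ur\in\Q^n$, $w\in\W$, $c\in(0,1]$ and $\varepsilon>0$, and let $\mathcal V\subseteq\W\setminus\{w\}$ be finite. For every sufficiently large $T$ there are rational points $\ur'$ arbitrarily close to $\ur$ with
\[
|M_w(\ur',T)-c|\le\varepsilon,\qquad M_v(\ur',T)\le\varepsilon\quad\text{for all } v\in\mathcal V .
\]
\end{lemma}

\begin{proof}
Let $D$ be a common denominator of $\ur$, and let $q_1,\ldots,q_n$ be large multiples of $D$. Put
\[
Q_j=q_1\cdots q_j,\qquad \rho_j'=\rho_j+\frac1{DQ_j},\qquad t=(\log q_1,\ldots,\log q_n).
\]
Let $e_0,\ldots,e_n$ be the standard basis of $\R^{n+1}$, and set $y_0=e_0$ and $y_j=e_0/Q_j+De_j$ for $1\le j\le n$. The lattice $\Lambda_{\ur'}$ is generated by $y_0$ and the vectors $y_j/D+\rho_jy_0$. Its sublattice $\Lambda'$ spanned by $y_0,\ldots,y_n$ also has the basis $x_0=y_n$, $x_j=q_jy_j-y_{j-1}$. Explicitly,
\[
x_0=\frac{e_0}{Q_n}+De_n,\qquad x_1=Dq_1e_1,\qquad x_j=Dq_je_j-De_{j-1}\quad(2\le j\le n).
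\]
Since $D\mid q_j$, we have $y_{j-1}\equiv-x_j$ modulo $D\Lambda'$. So $\Lambda_{\ur'}$ is generated by $x_0,\ldots,x_n$ and by rational combinations of them whose coefficients do not depend on the $q_j$. As all $q_j\to\infty$, we have $g(t)x_0\to e_0$ and $g(t)x_j\to De_j$. Therefore
\begin{equation}\label{eq:limit}
g(t)\Lambda_{\ur'}\longrightarrow\Lambda_*
\end{equation}
for a fixed lattice $\Lambda_*\subseteq\Q^{n+1}$ of determinant one.

Next we show that for all $\tau\in\R^n$,
\begin{equation}\label{eq:key}
\lambda_1(g(\tau)\Lambda_{\ur'})\le D\max\{e^{-|\tau-t|/n},\ e^{-\min_j\tau_j}\}.
\end{equation}
Put $R=|\tau-t|$. If $\tau_j-t_j\ge R/n$ for some $j$, then $g(\tau)x_j$ is short enough. Otherwise one of these differences equals $-R$ and the others are less than $R/n$. Their sum is then at most $-R/n$, and $g(\tau)x_0$ is short enough.

Taking $\tau=t+h$ in \eqref{eq:key} and passing to the limit gives $\lambda_1(g(h)\Lambda_*)\le De^{-|h|/n}$. By \eqref{eq:phi}, the function
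\[
G(h)=\max_{s\in\R}\varphi_w(g(sw+h)\Lambda_*),\qquad h\in\R^n,
\]
is therefore well defined and continuous. It tends to $0$ as $h$ moves away from the line $\R w$, which is possible because $n\ge2$. On the other hand, the rational lattice $\Lambda_*$ has a triangular basis with positive diagonal entries. The box whose $a_i$ are these entries is admissible, and their product is $1$. So $G$ takes the value $1$, and we can fix $h$ with $G(h)=c$.

For a parameter $N\to\infty$, choose the $q_j$ so that $t=Nw-h+o(1)$. Then $\ur'\to\ur$. By \eqref{eq:phi} and \eqref{eq:key}, if $T$ and $R$ are large enough, independently of $N$, then
\[
f_v(\ur',T')\le\varepsilon\qquad\text{whenever } v\in\mathcal V\cup\{w\},\ T'\ge T,\ |T'v-t|\ge R .
\]
For $v\in\mathcal V$ and large $N$, the last condition holds for all $T'$, as $v$ is not parallel to $w$. For $v=w$ it holds unless $s=T'-N$ lies in a fixed compact interval, which we enlarge to contain a point where $G(h)$ is attained. On this interval $f_w(\ur',N+s)\to\varphi_w(g(sw+h)\Lambda_*)$ uniformly, by \eqref{eq:limit}. Both assertions follow for large $N$.
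\end{proof}

\subsection{Proof of $\Theta_w(\ux)=c(w)$}
Add one more weight $w^*$ to $\mathcal C$, with an arbitrary value $c(w^*)\in(0,1]$. Let $w^{(1)},w^{(2)},\ldots$ be a sequence in $\mathcal C$ that contains every element infinitely often. Start Lemma~\ref{glue} at a rational point inside the given ball, with $U_1$ contained in that ball. At step $k$, apply Lemma~\ref{step} with
\[
w=w^{(k)},\qquad c=\max\{c(w^{(k)}),1/k\},\qquad \varepsilon=1/k,\qquad \mathcal V=\{w^{(1)},\ldots,w^{(k)}\}\setminus\{w^{(k)}\}.
\]
The limit satisfies $\Theta_w(\ux)=c(w)$ on $\mathcal C$. It is totally irrational since $\Theta_{w^*}(\ux)>0$, and different values of $c(w^*)$ give different vectors. This proves Theorem~\ref{free}.

\section{Proof of Theorem~\ref{plane} and concluding remarks}

\subsection{Construction of $\ux$}\label{cf}
We use Lemma~\ref{glue} with a different step, which acts on all weights at once. The new rational point is $(kp/q,k/q)$ modulo $1$, where $p/q$ has a prescribed continued fraction. Points of this shape also occur in Moshchevitin's proof~\cite{mosh} of Schleischitz's theorem~\cite{s3} that the uniform Littlewood conjecture fails. A \emph{word} is a finite sequence of positive integers.

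Let $\ur\in\Q^2$, with $\rho_2=p_0/D$ in lowest terms, and let $U$ be a neighbourhood of $\ur$. There are integers $P,P'$ and an open interval $J\subseteq(0,1)$ such that $P\rho_2+x/D+P'$ is as close to $\rho_1$ as we wish for all $x\in J$. Suppose that the reduced fraction $p/q$ satisfies
\begin{equation}\label{eq:cong}
p/q\in J,\qquad p\equiv P\pmod D,\qquad p_0q\equiv-1\pmod D,
\end{equation}
and put
\[
\rho_1'=P\rho_2+\frac p{Dq}+P',\qquad \rho_2'=\rho_2+\frac1{Dq}.
\]
Then $\ur'\in U$ if $q$ is large. The number $\rho_2'$ has exact denominator $q$, and we have $D\rho_2'-p_0=1/q$ and $\rho_1'\equiv p\rho_2'$ modulo $1$. Hence
\begin{equation}\label{eq:split}
\Lambda_{\ur'}=\Z\,(1/q,0,D)\oplus(\{0\}\times\Gamma),\qquad \Gamma=\{\ub\in\Z^2:\ b_1p+b_2\equiv0\bmod q\}.
\end{equation}

The conditions \eqref{eq:cong} restrict only the two ends of the expansion $p/q=[0;a_1,\ldots,a_N]$. A fixed initial word ensures $p/q\in J$. The pair $(q,p)$ is the first column of the product of the matrices $\left(\begin{smallmatrix}a_i&1\\1&0\end{smallmatrix}\right)$. Modulo $D$, such products form a finite group. It contains the elementary matrices, and therefore consists of all matrices of determinant $\pm1$. So the congruences can be met by appending one of finitely many final words. The \emph{middle word} between these two can be anything that makes $q$ large.

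For $\theta\in(0,1)$ define
\[
\sigma(\theta)=\frac1q\ \min_{\ub\in\Gamma\setminus\{\underline0\}}\max\{|b_1|^{1/\theta},\ |b_2|^{1/(1-\theta)}\}.
\]
Treating the points of \eqref{eq:split} with zero and with non-zero first coordinate separately, we find
\[
0\le f_\theta(\ur',T')^{1/2}-\min\{e^{T'}/q,\ q\sigma(\theta)e^{-T'}\}\le D^{1/(1-\theta)}e^{-T'} .
\]
The minimum here has largest value $\sigma(\theta)^{1/2}$, attained when $e^{2T'}=q^2\sigma(\theta)\ge q$. So for $q\ge e^{2T}$,
\[
|M_\theta(\ur',T)^{1/2}-\sigma(\theta)^{1/2}|\le D^{1/(1-\theta)}e^{-T}.
\]
In Lemma~\ref{glue}, the time $T_k$ is chosen after $D$ is known, so we can make this error at most $1/k$ on $\W_k$. Writing $\sigma_k$ for the function $\sigma$ of step $k$, we obtain a Liouville vector with
\begin{equation}\label{eq:sig}
\Theta_\theta(\ux)=\limsup_{k\to\infty}\sigma_k(\theta)\qquad\text{for all }\theta\in(0,1).
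\end{equation}

\subsection{The function $\sigma$}
Let $u_i/q_i$, $-1\le i\le N$, be the convergents of $p/q$, with $u_{-1}=1$ and $q_{-1}=0$. Put $z_i=|q_ip-u_iq|$. The lattice $\Gamma$ contains a point $(q_i,\pm z_i)$ for each $i$. Together with the best approximation property of convergents, this shows that a box is admissible for $\Gamma$ exactly when it lies in one of the boxes with half-sides $q_{i+1},z_i$, where $-1\le i<N$. Thus
\begin{equation}\label{eq:sigma}
\sigma(\theta)=\frac1q\max_{-1\le i<N}\min\{q_{i+1}^{1/\theta},\ z_i^{1/(1-\theta)}\}.
\end{equation}
From $q=q_{i+1}z_i+q_iz_{i+1}$ we get
\[
\gamma_i:=\frac{q_{i+1}z_i}q=\frac1{1+[0;a_{i+1},\ldots,a_1]\cdot[0;a_{i+2},\ldots,a_N]}\in[\tfrac12,1],
\]
where an empty continued fraction is $0$. Put $\ell=\log q$ and
\begin{equation}\label{eq:theta}
\theta_i=\frac{\log q_{i+1}}{\log(q_{i+1}z_i)}=\frac{\log q_{i+1}+O(1)}\ell ,
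\end{equation}
with an absolute implied constant. Then $q_{i+1}=(\gamma_iq)^{\theta_i}$ and $z_i=(\gamma_iq)^{1-\theta_i}$. Substituting this in \eqref{eq:sigma} gives
\begin{equation}\label{eq:peaks}
\max_i\,\gamma_i\exp\Big(-\frac{\ell\,|\theta-\theta_i|}{\min\{\theta,1-\theta\}}\Big)\le\sigma(\theta)\le\max_i\,\gamma_i\exp\big(-(\ell-1)|\theta-\theta_i|\big).
\end{equation}
So $\sigma$ is made of narrow peaks of height $\gamma_i$ at the points $\theta_i$.

The same expression governs $\mathbb{D}_1$. An irrational number $[0;a_1,a_2,\ldots]$ has Dirichlet constant
\begin{equation}\label{eq:one}
\limsup_{i\to\infty}\ \frac1{1+[0;a_{i+1},\ldots,a_1]\cdot[0;a_{i+2},a_{i+3},\ldots]},
\end{equation}
see~\cite{ds}. Let $\mathbb P$ consist of $0$ and the constants of the purely periodic continued fractions. Then $\mathbb P$ is dense in $\mathbb{D}_1$. Indeed, if the $a_i$ are unbounded, then \eqref{eq:one} equals $1$, which is approached by large constant sequences. Suppose they are bounded. Take two large indices, far apart, at which the upper limit is nearly attained and around which the same long word is seen. Repeat the section between them periodically. The upper limit changes arbitrarily little, since each term of \eqref{eq:one} is determined up to a small error by the nearby partial quotients.

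\subsection{Proof of (i)}
Let $G:(0,1)\to\mathbb P$ be constant on each interval of a finite partition of $(0,1)$, and let $\varepsilon>0$. Let $S$ be the set of points at distance at least $\varepsilon$ from all endpoints of these intervals. We claim that there is $C=C(G,\varepsilon)$ such that, at any step of the construction, there are middle words with arbitrarily large $\ell$ for which
\begin{enumerate}
\item[(a)] $\sigma\le G+\varepsilon$ on $S$;
\item[(b)] every interval of length $C/\ell$ in $S$ contains an interval of length $1/(C\ell)$ on which $\sigma\ge G-\varepsilon$.
\end{enumerate}

Let $Y\to\infty$. The middle word consists of one block for each interval $I$ of the partition, taken from left to right, with continuant $e^{Y|I|+O(1)}$. If $G=0$ on $I$, the block is a single partial quotient. Otherwise it is a repetition of a period whose constant \eqref{eq:one} is the value of $G$ on $I$. Continuants are multiplicative up to a factor $2$. So $\ell=Y+O(1)$, and the values of $(\log q_i)/\ell$ at the two ends of the block tend to the endpoints of $I$.

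Let $\theta\in S\cap I$. The indices with $|\theta-\theta_i|\ge\varepsilon/2$ contribute $o(1)$ to the upper bound in \eqref{eq:peaks}. If $G=0$ on $I$, then by \eqref{eq:theta} there are no other indices for large $Y$. This gives (a), and (b) is trivial. If $G\neq 0$ on $I$, the other indices lie in the block of $I$, at a distance from its ends that tends to infinity. They all satisfy $\gamma_i\le G(\theta)+o(1)$, which gives (a). Moreover $\gamma_i\ge G(\theta)-o(1)$ once in every period. By \eqref{eq:theta}, the corresponding points $\theta_i$ follow each other at distances $O_G(1/\ell)$. So (b) follows from the lower bound in \eqref{eq:peaks}. The constant $C$ does not depend on the initial and final words, and the claim is proved.

By (b), for large $\ell$ the intervals with $\sigma\ge G-\varepsilon$ cover a proportion at least $1/(2C^2)$ of any given finite union of intervals in $S$. Hence there is a finite group of consecutive steps, all using the same $G$ and $\varepsilon$, such that the maximum of their functions $\sigma_k$ is within $\varepsilon$ of $G$ on $S$, outside a set of measure $\varepsilon$.

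Since $F$ is measurable and $\mathbb P$ is dense in $\mathbb{D}_1$, there are step functions $G_j$ with values in $\mathbb P$ that converge to $F$ almost everywhere. Choose $\varepsilon_j\le2^{-j}$ so small that the complement of the corresponding set $S$ has measure at most $2^{-j}$. Perform the groups of steps for $(G_j,\varepsilon_j)$, $j=1,2,\ldots$, one after another. By the Borel--Cantelli lemma, for almost every $\theta$ and all large $j$, the maximum of $\sigma_k(\theta)$ over the $j$-th group is within $\varepsilon_j$ of $G_j(\theta)$. Now \eqref{eq:sig} gives $\Theta_\theta(\ux)=F(\theta)$.

\subsection{Proof of (ii)}
At step $k$, let the middle word be a long repetition of the partial quotient $k$, and write $\ell_k$ for $\ell$. On a neighbourhood of $[1/4,3/4]$, consecutive points $\theta_i$ have distance $(\log k+O(1))/\ell_k$, and $\gamma_i\ge1-k^{-2}$. By \eqref{eq:peaks}, we have $\sigma_k\ge1-k^{-2}$ at these points and $\sigma_k\ll k^{-1/3}$ midway between them. By \eqref{eq:sigma}, $\log\sigma_k$ has Lipschitz constant $O(\ell_k)$ on $[1/4,3/4]$.

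Let $c\in[0,1]$. By the intermediate value theorem, there is an absolute constant $C\ge1$ such that every interval of length $Ck/\ell_k$ in $[1/4,3/4]$ contains a closed interval of length $1/(k\ell_k)$ on which $|\sigma_k-c|\ll k^{-1/3}$. Let the $\ell_k$ grow rapidly, with $\ell_k\ge\ell_{k-1}^k$. Selecting such intervals successively, we obtain a Cantor set on which $\sigma_k\to c$, so that $\Theta_\theta(\ux)=c$ there. Each interval of level $k-1$ contains
\[
m_k=\Big\lfloor\frac{\ell_k}{2Ck^2\ell_{k-1}}\Big\rfloor
\]
intervals of level $k$, separated by gaps of length at least $1/\ell_k$. The standard estimate for such sets~\cite[Example~4.6]{fal} bounds the Hausdorff dimension below by
\[
\liminf_{k\to\infty}\frac{\log(m_2\cdots m_{k-1})}{\log(\ell_k/m_k)} .
\]
Numerator and denominator are both asymptotic to $\log\ell_{k-1}$, so the dimension is $1$. The vector $\ux$ does not depend on $c$, and the proof is complete.

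\subsection{Concluding remarks}
Three questions are left open. First, Corollary~\ref{alg} does not name a weight. In particular it does not decide whether a totally irrational algebraic vector can be singular for equal weights. Second, we proved Theorem~\ref{free} only for one linear form, because we have no substitute for \eqref{eq:key} when $m,n\ge2$. Third, consider the values that one matrix can take on a set of weights of positive measure. For one form in two variables, we have shown that they include $\mathbb{D}_1$ and lie in $\{0\}\cup\mathbb{M}_3$, but we do not know whether they are exactly $\mathbb{D}_1$. For one form in three or more variables, we know of no such value other than $0$ and $1$.

\end{document}
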